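\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[british]{babel}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conj}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}

\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\prob}[1]{\mathbb{P}\left[#1\right]}
\newcommand{\expn}[1]{\mathbb{E}\left[#1\right]}

\begin{document}

\title{A short proof of the hitting-time version of\\ Kotzig's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Perfect matchings have the Kotzig property if every two of them together form a Hamilton cycle. Kotzig conjectured that every complete graph of even order splits into such matchings. Glock, Lichev and Sgueglia recently proved that, for fixed $k$ and with high probability, the random graph process on an even number of vertices contains $k$ perfect matchings with the Kotzig property as soon as its minimum degree is $k$. We give a short proof of their theorem.

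We start from independent random matchings and merge their cycles by a few switches in the complete graph. The edges this creates are then traded for edges of the random graph, each by one breadth-first search. A symmetry argument shows that suitable switches are plentiful throughout. The only results we quote are Chernoff's bound, Tutte's theorem and the threshold for the minimum degree of a random graph.
\end{abstract}

\section{Introduction}\label{sec:intro}

A \emph{perfect matching} is a set of edges which covers each vertex exactly once, and a \emph{$1$-factorisation} of a graph splits its edges into perfect matchings. Throughout, the number $n$ of vertices is even. Following~\cite{GLS}, we say that perfect matchings $M_1,\dots,M_k$ have the \emph{Kotzig property} if $M_i\cup M_j$ is a Hamilton cycle whenever $i\ne j$. For $n\ge4$ such matchings are automatically edge-disjoint. A $1$-factorisation with this property is \emph{perfect}. The subject goes back to a conjecture of Kotzig~\cite{Kotzig} from 1963.

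\begin{conj}
The complete graph $K_n$ admits a perfect $1$-factorisation whenever $n\ge 4$ is even.
\end{conj}

This holds if $n-1$ is prime~\cite{Kotzig} or $n/2$ is prime~\cite{Anderson}. For general even $n$, Cheng and Sgueglia~\cite{CS} found a $1$-factorisation of $K_n$ in which all but $o(n)$ of the matchings have the Kotzig property. Further results are surveyed in~\cite{Rosa}. Wormald~\cite{Wormald} proposed a sparse random counterpart.

\begin{conj}\label{conj:wormald}
Let $r\ge3$ be fixed. With high probability, a random $r$-regular graph of even order admits a perfect $1$-factorisation.
\end{conj}

For the binomial random graph, Glock and Sgueglia~\cite{GS} showed that an edge probability of $C(k)\log n/n$ typically yields $k$ perfect matchings with the Kotzig property, and they asked about a hitting time result. To state it, add the edges of $K_n$ to the empty graph one by one in a uniformly random order. This gives the \emph{random graph process} $G(0),G(1),\dots$, and we write $\tau_k$ for the first time at which the minimum degree is at least $k$. There cannot be $k$ edge-disjoint perfect matchings before this time. Glock, Lichev and Sgueglia~\cite{GLS} proved that typically there is no other obstruction.

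\begin{theorem}\label{thm:main}
Let $k\ge 1$ be fixed. With high probability, there are $k$ edge-disjoint perfect matchings in $G(\tau_k)$ which have the Kotzig property.
\end{theorem}

For even $n$, this contains the theorem of Bollob\'as and Frieze~\cite{BF} on edge-disjoint Hamilton cycles at the hitting time. The purpose of this note is to give a simpler proof of Theorem~\ref{thm:main}. No result of~\cite{GLS} or~\cite{GS} is used.

\paragraph{Plan of the paper.} After an outline of the argument, Section~\ref{sec:prelims} collects the tools. Section~\ref{sec:construction} produces the initial matchings, and Section~\ref{sec:merging} turns them into matchings with the Kotzig property. Section~\ref{sec:conclusion} comments on the scope of the method.

\subsection{Proof outline}

The general plan is that of~\cite{GLS}. One finds in $G(\tau_k)$ a random reservoir of edges and $k$ perfect matchings which are independent and uniform away from a small exceptional set. Each pair of matchings forms few cycles. These are merged by rotations in the style of P\'osa~\cite{Posa}, chosen so that they split no cycle of any pair. Our \emph{safe switches} are essentially the acceptable rotations of~\cite{GLS}, described by the parity of a distance, which also governs the cycle structure in~\cite{GS}. We carry out each of the three main steps differently.

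\emph{The initial matchings.} In~\cite{GLS} the exceptional set is grown by an iterative `multi-core' process, along which conditional independence has to be tracked. We orient the random graph and take the vertices of small out-degree as exceptional, with no iteration. Each of them receives a private star with $k$ edges. Every other vertex has its own lists of random out-neighbours, as in the work of Angluin and Valiant~\cite{AV}, and these lists are independent from the outset. Since the stars are disjoint, every cycle automatically contains an edge that we may change.

\emph{The supply of switches.} One switch can change which of the other switches are safe. In~\cite{GLS} this is handled by `shuffledness', a property of all tuples of long subpaths, which is proved by a concentration inequality for permutations and then shown to be stable. We use instead that a switch applies a transposition to one matching, and that any \emph{fixed} sequence of transpositions preserves the distribution of the matchings. The initial matchings have linearly many safe switches at every non-exceptional vertex, except with probability $\e^{-\Omega(n)}$. A union bound gives the same for all matchings that we could ever reach.

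\emph{Merging.} In~\cite{GLS} cycles are merged inside the random graph, using two branching processes which have to be made compatible. We first merge all cycles in $K_n$, where a merge is a single switch. This leaves a few \emph{fake} edges, which we then rotate away one at a time. (Removing the non-edges of a Hamilton cycle of $K_n$ is a familiar device; see e.g.~\cite{Palmer}.) There are so few fake edges that each may use a search of almost linear size. It is therefore enough to search from one of its two ends.

\section{Preliminaries}\label{sec:prelims}

\textbf{Notation.} The integer $k$ is fixed, and implicit constants depend only on $k$. The vertex set $V$ has size $n$, which is even and large. Logarithms are natural, and \emph{whp} means with probability $1-o(1)$. The union of two matchings is viewed as a multigraph, so that a common edge is a cycle of length~$2$. We set
\[
L=\frac{\log n}{100},\qquad d=\Big\lfloor\frac{\log n}{300k}\Big\rfloor,\qquad t=(\log n)^{5/4},\qquad c=2^{-k-2}.
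\]
A \emph{random list} from a set $W$ is a sequence of $d$ independent uniformly random elements of $W$.

\paragraph{Concentration inequalities.} We need only Chernoff's bound~\cite[Theorem~2.1]{JLR}. It applies in the following form because the number of successes stochastically dominates $\mathrm{Bin}(m,p)$.

\begin{lemma}\label{lem:chernoff}
Suppose that each of $m$ trials succeeds with probability at least $p$, whatever happened before it. Then there are at least $mp/2$ successes with probability at least $1-\e^{-mp/8}$.
\end{lemma}

\paragraph{Coupling of $G(\tau_k)$.} Give each ordered pair $(v,w)$ of distinct vertices an independent uniform \emph{label} $\xi(v,w)\in[0,1]$. The \emph{weight} of the edge $vw$ is $\min\{\xi(v,w),\xi(w,v)\}$. Adding the edges in order of increasing weight gives the random graph process.

Let $D$ be the digraph of all pairs with label at most $q=0.45\log n/n$, and let $G^-$ be its underlying graph. Let $G^+$ consist of the edges of weight at most $\log n/n$. Then $G^-$ and $G^+$ are binomial random graphs with edge probabilities $(0.9-o(1))\log n/n$ and $(2-o(1))\log n/n$. It is classical (see e.g.~\cite[Chapter~4]{FK}) that, for fixed $\varepsilon>0$, whp $G(n,p)$ has an isolated vertex if $np\le(1-\varepsilon)\log n$, and has minimum degree at least $k$ if $np\ge(1+\varepsilon)\log n$. Hence whp
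\begin{equation}\label{eq:sandwich}
G^-\subseteq G(\tau_k)\subseteq G^+.
\end{equation}

A vertex has an \emph{out-defect} if its out-degree in $D$ is less than $L$, and an \emph{in-defect} if its in-degree in $D$ is less than $L$. Thus a vertex can have up to two defects. Let $B$ be the set of vertices with an out-defect. The next statement is a version of the standard fact that vertices of small degree are rare and far apart.

\begin{prop}\label{prop:defects}
Whp $|B|\le n^{2/3}$, and every connected subgraph of $G(\tau_k)$ on at most five vertices has at most two defects in total.
\end{prop}

\begin{proof}
If $1\le s\le5$ and $Y\sim\mathrm{Bin}(n-s,q)$, then
\[
\prob{Y<L}\le 10^L\,\expn{10^{-Y}}=10^L(1-0.9q)^{n-s}=n^{0.01\log 10-0.405+o(1)}\le n^{-0.35}.
\]
So $\expn{|B|}\le n^{0.65}$, and Markov's inequality gives the first claim.

Now fix a tree on $s\le 5$ vertices of $V$ and three of its $2s$ possible defects. Each defect requires that $D$ contains fewer than $L$ of the $n-s$ ordered pairs which run, in the relevant direction, between its vertex and the vertices outside the tree. These three sets of ordered pairs are disjoint from each other and from the pairs inside the tree. The tree therefore lies in $G^+$ and has the three defects with probability at most $(2\log n/n)^{s-1}n^{-1.05}$. There are $O(n^s)$ choices for each $s$, so a union bound and~\eqref{eq:sandwich} give the second claim.
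\end{proof}

\paragraph{Perfect matchings in random graphs.} The following is an easy variant of a theorem of Shamir and Upfal~\cite{SU}. We derive it from Tutte's theorem~\cite{Tutte}: a graph of even order with no perfect matching has a vertex set $S$ whose deletion leaves at least $|S|+2$ components of odd order.

\begin{prop}\label{prop:matching}
Let $U\subseteq W\subseteq V$, where $|U|\ge n/2$ is even and $|W\setminus U|\le n^{2/3}$. Give the vertices of $U$ independent random lists from $W$, and join each $v\in U$ to those entries of its list which lie in $U\setminus\{v\}$. Whp the resulting graph on $U$ has a perfect matching.
\end{prop}

\begin{proof}
Suppose that there is none, and take $S$ from Tutte's theorem. Divide the components left after deleting $S$ into two groups, each with more than $|S|/2$ components. Let $A$ and $C$ be the vertex sets of the groups, with $|A|\le|C|$, and put $s=|A\cup S|$ and $\rho=s/|U|$. Then $s\le 3|A|\le 3|C|$, so $1/n\le\rho\le3/4$. No vertex of $A$ has an entry in $C$.

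For given $s$, there are at most $\binom{|U|}{s}2^s\le(2\e/\rho)^s$ choices of $A$ and $S$. A single entry misses $C$ with probability at most $\rho+2n^{-1/3}$. This is at most $\rho^{1/4}$, because $\rho\le0.9\rho^{1/4}$ and $\rho^{1/4}\ge n^{-1/4}$. The vertices of $A$ have at least $ds/3$ entries in total. Hence the probability that there is no perfect matching is at most
\[
\sum_{1\le s\le 3|U|/4}\big(2\e\rho^{d/12-1}\big)^s\le\sum_{s\ge1}\big(2\e(3/4)^{d/12-1}\big)^s=o(1).\qedhere
\]
\end{proof}

\section{Constructing the perfect matchings}\label{sec:construction}

A \emph{frame} $F$ consists of at most $n^{2/3}$ vertex-disjoint stars in the complete graph on $V$. Each star has a specified centre and exactly one edge of each colour $1,\dots,k$. We write $F_i$ for the matching formed by the edges of colour $i$, and set $V_i=V\setminus V(F_i)$. The set of vertices which are not centres is denoted by $W$, so that $V_i\subseteq W$.

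Given a frame, a \emph{family} is a tuple $\cN=(N_1,\dots,N_k)$ of perfect matchings of the complete graph on $V$ such that $F_i\subseteq N_i$ for all $i$. In other words, $N_i\setminus F_i$ is a perfect matching on~$V_i$.

\begin{theorem}\label{thm:coupling}
The random graph process can be coupled with a frame $F$, a family $\cM=(M_1,\dots,M_k)$ and lists $R_i(v)$, for $1\le i\le k$ and $v\in W$, so that the following hold.
\begin{enumerate}[label=\upshape\textbf{S\arabic*}]
\item\label{S1} Conditionally on $F$, the family $\cM$ is uniformly random, each $R_i(v)$ is a random list from $W$, and all these matchings and lists are mutually independent.
\item\label{S2} Let $R$ be the graph which joins each $v\in W$ to all entries of $R_1(v),\dots,R_k(v)$ other than $v$. Whp $M_1\cup\dots\cup M_k\cup R\subseteq G(\tau_k)$.
\end{enumerate}
\end{theorem}

\subsection{Stars and lists}

\begin{proof}[Proof of Theorem~\ref{thm:coupling}]
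The event $|B|>n^{2/3}$ has probability $o(1)$. On this event, take the empty frame and sample the family and the lists afresh according to~\ref{S1}. Otherwise proceed as follows.

\emph{The frame.} Go through $B$ in a fixed order. Call a vertex \emph{available} if it is neither in $B$ nor a leaf of an earlier star. The star of $b\in B$ consists of the $k$ lightest edges from $b$ to available vertices, coloured in order of weight. This defines $F$, and $W=V\setminus B$.

\emph{The lists.} Condition on all out-degrees in $D$, which determine $B$, and on the labels of all ordered pairs meeting $B$. This fixes $F$ and, for each $v\in W$, the number $d_v$ of its out-neighbours in $W$. All we know about the labels from $v$ to $W$ is that exactly $d_v$ of them are at most $q$. So the out-neighbourhood of $v$ in $W$ is a uniformly random $d_v$-subset of $W\setminus\{v\}$, independently for different $v$. We may generate it by drawing an infinite sequence of independent uniform elements of $W$ and taking the first $d_v$ distinct terms other than $v$. Cut the first $2kd$ terms of this sequence into $2k$ random lists
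\[
\Lambda_1(v),\dots,\Lambda_k(v),\ R_1(v),\dots,R_k(v).
\]
If $d_v\ge2kd$, then all their entries other than $v$ are neighbours of $v$ in $G^-$.

\emph{The matchings.} Let $H_i$ be the graph on $V_i$ defined by the lists $\Lambda_i(v)$ as in Proposition~\ref{prop:matching}. By that proposition, whp every $H_i$ has a perfect matching. Independently for each $i$, let $M_i\setminus F_i$ be a uniformly random perfect matching of $H_i$, or of the complete graph on $V_i$ if $H_i$ has none. The distribution of $M_i\setminus F_i$ is invariant under all permutations of $V_i$, so it is uniform. Different matchings use different lists, and none uses the lists $R_i(v)$. This proves~\ref{S1}.

\emph{Containment.} Assume that \eqref{eq:sandwich} and the conclusion of Proposition~\ref{prop:defects} hold. No vertex has three neighbours in $B$ in the graph $G(\tau_k)$, so $d_v\ge L-2\ge 2kd$ for all $v\in W$. Thus $R$ and all $H_i$ lie in $G(\tau_k)$. For~\ref{S2} it remains to show that $F\subseteq G(\tau_k)$.

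Consider the turn of $b\in B$, and suppose inductively that the earlier stars lie in $G(\tau_k)$. As we choose the lightest edges, it suffices to find $k$ available neighbours of $b$ in $G(\tau_k)$. An unavailable neighbour is a vertex $b'\in B\setminus\{b\}$ or a leaf of the earlier star of such a vertex. In both cases $b'$ is within distance two of $b$ in $G(\tau_k)$. If there is no such $b'$, then all neighbours of $b$ are available, and there are at least $k$ of them by the definition of $\tau_k$. Otherwise $b'$ is unique and $b$ has no in-defect, since a second such vertex or an in-defect would give three defects in a connected subgraph on at most five vertices. Then $b$ has at least $L$ neighbours, of which at most $k+1$ are unavailable.
\end{proof}

This already proves Theorem~\ref{thm:main} for $k=1$, so from now on $k\ge2$. We also fix the frame; all estimates below are uniform in it.

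For distinct $i,j$, the \emph{$ij$-cycles} of a family $\cN$ are the components of $N_i\cup N_j$. They have even length. We note that
\begin{equation}\label{eq:acyclic}
F_i\cup N_j\text{ contains no cycle.}
\end{equation}
Indeed, a cycle would use an edge of $F_i$ and so pass through the centre of a star. It would then also pass through the leaf of colour $j$ of that star, which has degree one in $F_i\cup N_j$.

\begin{lemma}\label{lem:cycles}
Whp a uniformly random family $\cM$ has the following property.
\begin{enumerate}[label=\upshape\textbf{P1}]
\item\label{P1} The total number of $ij$-cycles of $\cM$, over all pairs $i<j$, is at most $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
Condition on $M_j$ and start from the graph $F_i\cup M_j$, which has no cycle by~\eqref{eq:acyclic}. Add the other edges of $M_i$ one at a time, each time revealing the partner of a vertex that is still unmatched. When $2s$ vertices are unmatched, they are the ends of $s$ paths, and exactly one of the $2s-1$ equally likely partners closes a cycle. The expected number of $ij$-cycles is thus at most $\sum_{s\le n/2}1/(2s-1)=O(\log n)=o(t)$. Now apply Markov's inequality.
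\end{proof}

\subsection{The matchings are flexible}

\begin{defin}[Safe switches]
Let $\cN$ be a family, and let $uv$ and $xy$ be distinct edges of $N_i\setminus F_i$. To \emph{switch $vx$ into $N_i$} is to replace these two edges by $vx$ and $uy$. The result is again a family.

A pair $vx$ of distinct vertices of $V_i$ is \emph{$i$-safe} if, for every $j\ne i$, there is no path of odd length from $v$ to $x$ in $N_i\cup N_j$. Such a pair is not in $N_i$, and switching it into $N_i$ is a \emph{safe switch} in colour $i$.
\end{defin}

\begin{defin}[Flexible families]
A family is \emph{flexible} if the following holds for all distinct $i,j$ and all $v\in V_i$. There are at least $cn$ vertices $x$ such that $vx$ is $i$-safe; moreover, if the $ij$-cycle through $v$ has length at most $n/2$, then at least $cn$ such vertices lie outside this cycle.
\end{defin}

The next lemma is the key to the proof. The random transpositions in its first half express an observation from~\cite{GLS}: different matchings traverse an edge of $M_i$ in independent random directions.

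\begin{lemma}\label{lem:flexible}
Whp a uniformly random family $\cM$ has the following property.
\begin{enumerate}[label=\upshape\textbf{P2}]
\item\label{P2} Every family obtained from $\cM$ by at most $(\log n)^3$ switches is flexible.
\end{enumerate}
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{eq:flexible}
\prob{\cM\text{ is not flexible}}\le\e^{-\Omega(n)}.
\end{equation}
Fix $i\ne j$ and $v\in V_i$, and condition on $M_i$ and $M_j$. Let $T$ be the set of vertices outside the $ij$-cycle through $v$ if this cycle has length at most $n/2$, and let $T=V$ otherwise. Then $T$ contains at least $n/4$ edges of $M_i$. As $|V(F)|=o(n)$, we can choose $m=\lceil n/5\rceil$ of them, say $x_1y_1,\dots,x_my_m$, which avoid $V(F)\cup\{v\}$. For each $\ell\ne i$, the vertices $x_s$ and $y_s$ are adjacent in the bipartite graph $M_i\cup M_\ell$. Therefore
\begin{equation}\label{eq:parity}
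\text{at most one of $x_s,y_s$ is joined to $v$ by an odd path in $M_i\cup M_\ell$.}
\end{equation}
In particular, we may name the ends so that no $x_s$ is joined to $v$ by an odd path in $M_i\cup M_j$.

For each $\ell\notin\{i,j\}$, let $\pi_\ell$ be a random product of the transpositions $(x_s\ y_s)$, each included with probability $1/2$, independently of everything else. Since $\pi_\ell$ fixes every vertex of $F$, replacing each of these $M_\ell$ by $\pi_\ell(M_\ell)$ gives a family $\cM'$ with the same distribution as $\cM$.

Now condition on all of $\cM$. The involution $\pi_\ell$ fixes $v$ and maps $M_i$ to itself. So $M_i\cup\pi_\ell(M_\ell)$ has an odd path from $v$ to $x_s$ exactly when $M_i\cup M_\ell$ has one from $v$ to $\pi_\ell(x_s)$. The vertices $\pi_\ell(x_s)$ are independent over all $\ell$ and $s$, and uniform in $\{x_s,y_s\}$. By~\eqref{eq:parity}, the pairs $vx_s$ are thus $i$-safe in $\cM'$ independently, each with probability at least $2^{2-k}$. By Lemma~\ref{lem:chernoff}, at least $2^{1-k}m\ge cn$ of them are $i$-safe, except with probability $\e^{-\Omega(n)}$. A union bound over $i$, $j$ and $v$ gives~\eqref{eq:flexible}.

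Replacing $uv,xy$ by $vx,uy$ in the $i$-th matching is the same as applying to it the transposition $(u\ x)$ of $V_i$. So every family in~\ref{P2} is the image of $\cM$ under a sequence of at most $(\log n)^3$ operations of the form `apply a given transposition of $V_i$ to the $i$-th matching'. There are $\e^{O((\log n)^4)}$ such sequences. Each fixed sequence permutes the set of all families, so the image of $\cM$ under it is uniformly random and satisfies~\eqref{eq:flexible}. A union bound over the sequences finishes the proof.
\end{proof}

\section{Merging cycles}\label{sec:merging}

We first check that safe switches never split a cycle.

\begin{prop}\label{prop:switch}
Switching an $i$-safe pair $vx$ into $N_i$ has the following effect for each $j\ne i$. The number of $ij$-cycles drops by one if $v$ and $x$ lie on different $ij$-cycles, and is unchanged otherwise. In particular, safe switches preserve the Kotzig property.
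\end{prop}

\begin{proof}
Let $uv,xy\in N_i$ be the deleted edges. If they lie on different $ij$-cycles, then the new edges $vx$ and $uy$ join these cycles into one. Otherwise their deletion cuts one cycle into two paths. Both paths begin and end with an edge of $N_j$, so they have odd length. The path starting at $v$ ends at $x$ or $y$, and safety rules out $x$. So one path joins $v$ to $y$ and the other joins $u$ to $x$. Together with $vx$ and $uy$ they form a single cycle.
\end{proof}

In the complete graph, merging is now immediate.

\begin{prop}\label{prop:merge}
If a family $\cM$ satisfies \ref{P1} and \ref{P2}, then at most $t$ switches turn it into a family with the Kotzig property.
\end{prop}

\begin{proof}
Suppose that the current family $\cN$ is flexible and that $N_i\cup N_j$ is not a Hamilton cycle. Then some $ij$-cycle has length at most $n/2$. By~\eqref{eq:acyclic}, it contains an edge of $N_i\setminus F_i$ and hence a vertex $v\in V_i$. By flexibility, there is an $i$-safe pair $vx$ with $x$ outside this cycle. Switching it into $N_i$ lowers the total number of cycles, by Proposition~\ref{prop:switch}. Starting from $\cM$, this can happen at most $t$ times by~\ref{P1}, and all families on the way are flexible by~\ref{P2}.
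\end{proof}

It remains to trade the edges created by these switches for edges of the reservoir $R$.

\begin{lemma}\label{lem:repair}
Fix a family $\cM$ satisfying \ref{P1} and \ref{P2}. Let $R_i(v)$, for $1\le i\le k$ and $v\in W$, be independent random lists from $W$, and define $R$ as in~\ref{S2}. Whp $M_1\cup\dots\cup M_k\cup R$ contains $k$ perfect matchings with the Kotzig property.
\end{lemma}

\begin{proof}
Let $\cN$ be the family given by Proposition~\ref{prop:merge}; it does not depend on the lists. Call the edges of $N_i\setminus M_i$ the \emph{fake edges of colour $i$}. There are at most $2t$ fake edges in all. Let $X$ be the set of their endpoints.

We update $\cN$ in rounds, one for each fake edge. Let $h$ be the largest integer with $2^h\le n/(\log n)^{3/2}$. If successful, the round for a fake edge $uv$ of colour $i$ has the following properties.
\begin{itemize}
\item It changes $\cN$ by $h+1$ safe switches in colour $i$. As a result $uv$ disappears, the other remaining fake edges stay, and all new edges lie in $R$.
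\item It reads at most $2^{h+1}$ lists. Among the lists of vertices in $X$, it reads only $R_i(u)$ and $R_i(v)$.
\end{itemize}
If all rounds succeed, the final family has the Kotzig property by Proposition~\ref{prop:switch}, and it lies in $M_1\cup\dots\cup M_k\cup R$. So it suffices to show that a round fails with probability $o(1/t)$, given any successful history of the earlier rounds.

Consider the round for the fake edge $uv$ of colour $i$. Fake edges of the same colour are disjoint, so $R_i(u)$ and $R_i(v)$ are still unread. Put
\[
a_s=2^s\quad(0\le s\le h)\qquad\text{and}\qquad a_{h+1}=\big\lceil n/(\log n)^{2/3}\big\rceil,
\]
and note that $a_{s+1}/a_s=O((\log n)^{5/6})=o(d)$ for all $s\le h$. We construct disjoint sets $Z_0,\dots,Z_{h+1}\subseteq V_i$ with $|Z_s|=a_s$ and, for each $z\in Z_s$, a family $\cN^z$ with the following property.
\begin{itemize}
\item[$(*)$] $\cN^z$ arises from $\cN$ by $s$ safe switches in colour $i$, which delete no fake edge other than $uv$. Its $i$-th matching $N_i^z$ satisfies $uz\in N_i^z\subseteq N_i\cup R\cup\{uz\}$.
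\end{itemize}
Any such family is at most $t+2t(h+1)\le(\log n)^3$ switches away from $\cM$, so it is flexible by~\ref{P2}.

Start with $Z_0=\{v\}$ and $\cN^v=\cN$. Given $Z_s$ with $s\le h$, read the $da_s$ entries of the lists $R_i(z)$, $z\in Z_s$, one at a time. At any moment, call a vertex \emph{blocked} if it lies in $X$, if one of its lists has been read, or if it has already been placed in one of $Z_0,\dots,Z_{s+1}$. An entry $x$ of $R_i(z)$ is a \emph{success} if $zx$ is $i$-safe in $\cN^z$ and the partner $y$ of $x$ in $N^z_i$ is not blocked. In this case, unless $Z_{s+1}$ already has $a_{s+1}$ elements, add $y$ to $Z_{s+1}$ and obtain $\cN^y$ from $\cN^z$ by switching $zx$ into $N_i^z$. This replaces $uz$ and $xy$ by $zx\in R$ and $uy$. The edge $xy$ is not fake because $y\notin X$, so $\cN^y$ satisfies~$(*)$. Also, the list $R_i(y)$ is unread, so no entry is ever read twice.

The number of blocked vertices never exceeds
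\[
4t+2t\cdot2^{h+1}+a_{h+1}=O\big(n/(\log n)^{1/4}\big)=o(n).
\]
Since $\cN^z$ is flexible, at least $cn$ values of $x$ make $zx$ an $i$-safe pair, and they have distinct partners. Hence each entry is a success with probability at least $c/2$, whatever was read before. By Lemma~\ref{lem:chernoff}, with probability at least $1-\e^{-cd/16}$ there are at least $cda_s/4\ge a_{s+1}$ successes, and then $Z_{s+1}$ is filled.

Once $Z_{h+1}$ is filled, read $R_i(u)$. If it has an entry $z\in Z_{h+1}$, then $uz\in R$, and we complete the round by replacing $\cN$ with $\cN^z$. We have read only lists of the $2^{h+1}$ vertices in $Z_0\cup\dots\cup Z_h\cup\{u\}$, one for each, so the round has both required properties. It fails with probability at most
\[
(h+1)\e^{-cd/16}+\Big(1-\frac{a_{h+1}}{n}\Big)^d\le n^{-\Omega(1)}+\e^{-\Omega((\log n)^{1/3})}=o(1/t).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
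Take the coupling of Theorem~\ref{thm:coupling}. If $k=1$, we are done by~\ref{S2}. Let $k\ge2$. By~\ref{S1} and Lemmas~\ref{lem:cycles} and~\ref{lem:flexible}, whp $\cM$ satisfies \ref{P1} and~\ref{P2}. Conditionally on $F$ and $\cM$, the $R_i(v)$ are still independent random lists. So, by Lemma~\ref{lem:repair}, whp $M_1\cup\dots\cup M_k\cup R$ contains $k$ perfect matchings with the Kotzig property. These are edge-disjoint, and by~\ref{S2} whp they lie in $G(\tau_k)$.
\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

The hitting time enters the proof only through the construction of the frame and the lists. Elsewhere, all we use about $d$ is that it has order $\log n$. Taking the empty frame therefore proves the following as well. For fixed $k$ and $\varepsilon>0$, if every vertex is joined to $\lceil\varepsilon\log n\rceil$ independently and uniformly chosen vertices, then whp the resulting graph contains $k$ perfect matchings with the Kotzig property. The proof of Lemma~\ref{lem:repair} needs lists of growing length, so the method does not reach the bounded degrees of Conjecture~\ref{conj:wormald}.

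Two questions from~\cite{GLS} also lie outside its scope. One asks for a perfect matching in $G(\tau_1)$ which forms a Hamilton cycle with each of $k$ prescribed edge-disjoint matchings, whereas Lemma~\ref{lem:flexible} uses that the other matchings are random. The other asks for a bipartite version. There, any two vertices on opposite sides of a common cycle are at odd distance, so a family with the Kotzig property has no safe switch that respects the bipartition.

\section*{Statement of AI use}

This note, including its proofs, was written by an AI system.

\end{document}
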